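\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{A Peterson--Thom Theorem for Free Araki--Woods Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary free Araki--Woods factor and its subalgebras with expectation. We prove that amenable subalgebras which share a diffuse subalgebra lie in a common amenable subalgebra, provided that none of them has a type III$_1$ factor as a direct summand. The proof attaches to each diffuse abelian subalgebra a canonical completely positive map on the Cuntz--Toeplitz algebra, and shows that this map can also be computed from a modular group.
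\end{abstract}

\maketitle

\section{Introduction.}

Peterson and Thom \cite{PT} conjectured that two amenable subalgebras of a free group factor with diffuse intersection generate an amenable algebra. Hayes \cite{Hayes} reduced the conjecture, by means of $1$-bounded entropy, to a strong convergence statement for random matrices, which was proved in \cite{BeC}, \cite{BoC}. The type III counterparts of the free group factors are Shlyakhtenko's free Araki--Woods factors \cite{Sh}. They have no Cartan subalgebras \cite{HR} and are strongly solid \cite{BHV}, and amenable absorption holds for their free components \cite{BH2}. The Peterson--Thom theorem, however, does not carry over in any evident way. Its proof counts matricial microstates and so needs a trace. One may pass to the continuous core, but there is only one free Araki--Woods factor whose core is an amplified free group factor \cite{HJK}, \cite{Ch}.

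In this paper we prove a Peterson--Thom theorem which is valid in every free Araki--Woods factor $M$, with no condition on the underlying representation of $\reals$. \emph{Let $D\subset M$ be a diffuse subalgebra with expectation. Then there is an amenable subalgebra of $M$ with expectation which contains every amenable subalgebra $Q\supset D$ with expectation that has no type III$_1$ factor as a direct summand} (Theorem \ref{thm:main}). The algebras $Q$ may thus be factors of type II$_1$, II$_\infty$ or III$_\lambda$, $0\le\lambda<1$, and their expectations need not preserve a common state. We also allow summands of type III$_1$ when $D$ is abelian and lies in the centralizer of an almost periodic state on each of them (Theorem \ref{thm:ap}). We do not settle the case of a type III$_1$ summand in general position, so the unrestricted statement remains open.

Our method is modelled on the action of a free group on its boundary. A cyclic subgroup fixes two boundary points, and hence a segment of probability measures. Averaging with a mean which is invariant under $g\mapsto g^{-1}$ always produces the midpoint of this segment. We prove an analog of this fact for a diffuse abelian algebra $D\subset M$, with the Cuntz--Toeplitz algebra in place of the boundary. The stabilizer of the midpoint is an amenable algebra $\widehat D$. Boundary arguments of this kind go back to Adams \cite{Ad} for treeable equivalence relations (see also \cite{Bo}, \cite{TT}). They were brought to the study of maximal amenability by Boutonnet and Carderi \cite{BC} and Ozawa \cite{Oz}. Our boundary maps are counterparts of the boundary realizations of free group representations studied in \cite{HKS}.

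A subfactor $Q\supset D$ need not contain any element outside $D$ which commutes with $D$ or normalizes it. What takes the place of such elements is the modular group of a state $\psi$ adapted to $Q$. Where the relative modular operator of $\psi$ and the free quasi-free state has continuous spectrum, this modular group determines the same midpoint as $D$, and it follows that $Q$ lies in $\widehat D$. On the remaining corner the two states are conjugate after amplification, as in the work of Houdayer, Shlyakhtenko and Vaes \cite{HSV}. There we apply the tracial theorem in a discrete core.

\section{Boundary Maps.}

\subsection{Conventions.}

Von Neumann algebras have separable preduals, and states on them are faithful and normal. Inner products are linear in the second variable. A unital subalgebra is \emph{with expectation} if it is the range of a faithful normal conditional expectation. By Takesaki's theorem, this means that it is invariant under the modular group of some state. A state $\psi$ is \emph{almost periodic} if the eigenoperators of $\sigma^\psi$ span a weakly dense subspace. We refer to \cite{Ta} for modular theory.

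Amenable means injective. This property passes to commutants, corners, subalgebras with expectation and increasing unions, and to crossed products and fixed point algebras for actions of abelian groups. If $e\in N$ is a projection with central support $c$ and $eNe$ is amenable, then so is $Nc$.

\subsection{Free Araki--Woods factors.}

Let $H$ be a separable Hilbert space with $\dim H\ge2$. Let $J$ be an anti-unitary involution and $\Delta$ a positive non-singular operator on $H$, with $J\Delta J=\Delta^{-1}$. These data amount to the orthogonal representation $U_t=\Delta^{it}$ of $\reals$ on the real space of $J$-fixed vectors. Put $S=J\Delta^{1/2}$, so that $S^*=J\Delta^{-1/2}$. Let $H_0$ be the space of vectors whose spectral support for $\Delta$ is compact in $(0,\infty)$.

Let $\F$ be the full Fock space of $H$, with vacuum $\Omega$ and left and right creation operators $\ell(\xi)$, $r(\xi)$. Denote by $\Pol$ the unital $*$-algebra generated by
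\[
W(\xi)=\ell(\xi)+\ell(S\xi)^*,\qquad \xi\in H_0 .
\]
The free Araki--Woods factor is $M=\Pol''$, and $\phi=\langle\Omega,\cdot\,\Omega\rangle$ is the free quasi-free state \cite{Sh}. The factor $M$ is not amenable. The modular operator of $\phi$ is $\bigoplus\Delta^{\otimes n}$, and the modular conjugation reverses a tensor and applies $J$ to each letter. We denote these again by $\Delta$ and $J$, and write $\sigma_t=\Ad\Delta^{it}$. For $y\in M$ and $\zeta\in\F$ we write
\[
\zeta y=\rho(y)\zeta=Jy^*J\zeta .
\]
Thus $M'=\rho(M)$ and $J(x\zeta y)=y^*(J\zeta)x^*$. Note also that $Jr(\xi)J=\ell(J\xi)$.

The map $y\mapsto y\Omega$ identifies $\Pol$ with the algebraic Fock space of $H_0$. Its inverse is given by the Wick formula \cite{HR}:
\[
W(\kappa_1\otimes\cdots\otimes\kappa_n)=\sum_{k=0}^n\ell(\kappa_1)\cdots\ell(\kappa_k)\,\ell(S\kappa_{k+1})^*\cdots\ell(S\kappa_n)^* .
\]
For $\xi\in H_0$ and $y\in M$ put
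\[
\nabla_\xi y=r(S^*\xi)^*y\Omega\in\F .
\]
If $y\in\Pol$, let $y_\xi\in\Pol$ be determined by $y_\xi\Omega=\nabla_\xi y$.

\begin{lem}\label{lem:wick}
Let $y\in\Pol$ and $\xi,\xi'\in H_0$, and set $y'=((y^*)_{\xi'})^*$. Then
\begin{equation}\label{eq:wick}
\ell(\xi')^*\,y\,\ell(\xi)=\ell(\xi')^*y_\xi+y'\ell(\xi)-(y')_\xi+\phi(y)\langle\xi',\xi\rangle .
\end{equation}
\end{lem}

\begin{proof}
The case $y=1$ is clear. Let $y=W(\kappa_1\otimes\cdots\otimes\kappa_n)$ with $n\ge1$. Then
\[
y_\xi=\langle S\kappa_n,\xi\rangle W(\kappa_1\otimes\cdots\otimes\kappa_{n-1}),\qquad
y'=\langle\xi',\kappa_1\rangle W(\kappa_2\otimes\cdots\otimes\kappa_n).
\]
By the Wick formula, $y\ell(\xi)-y_\xi=\ell(\kappa_1)\cdots\ell(\kappa_n)\ell(\xi)$. Multiplying on the left by $\ell(\xi')^*$ gives $\langle\xi',\kappa_1\rangle\ell(\kappa_2)\cdots\ell(\kappa_n)\ell(\xi)$. By the same formula applied to $y'$, this equals $y'\ell(\xi)-(y')_\xi$.
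\end{proof}

Let $\T=C^*(\ell(\xi):\xi\in H)$. This is a Cuntz--Toeplitz algebra or $\mathcal O_\infty$, so it is nuclear. By \eqref{eq:wick} and the relation $\ell(\xi)^*=W(S\xi)-\ell(S\xi)$, the space
\begin{equation}\label{eq:span}
\Pol+\operatorname{span}\Pol\,\ell(H_0)\,\Pol
\end{equation}
is a $*$-algebra. It is therefore dense in $\T$.

\subsection{Boundary maps and their dilations.}

A \emph{boundary map} is a completely positive map $\Phi:\T\to B(\F)$ such that $\Phi(y)=y$ for all $y\in\Pol$. The inclusion $\iota:\T\to B(\F)$ is an example. A boundary map is $\Pol$-bimodular. By \eqref{eq:span}, it is determined by the operators
\[
T_\Phi(\xi)=\Phi(\ell(\xi)),\qquad\xi\in H_0,
\]
and $\rho(y)$ commutes with $\Phi(\T)$ as soon as it commutes with all of these. Let $(\pi,\mathcal H,V)$ be the minimal Stinespring dilation of $\Phi$. Then $\pi(y)V=Vy$ for $y\in\Pol$.

\begin{lem}\label{lem:dilation}
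The restriction of $\pi$ to $\Pol$ extends to a normal representation of $M$, again denoted by $\pi$. For $y,b,b'\in M$ and $\xi,\xi'\in H_0$,
\begin{multline}\label{eq:basic}
\big\langle\pi(\ell(\xi'))V(\Omega b'),\ \pi(y)\pi(\ell(\xi))V(\Omega b)\big\rangle\\
=\big\langle T_\Phi(\xi')(\Omega b'),(\nabla_\xi y)b\big\rangle
+\big\langle(\nabla_{\xi'}y^*)b',T_\Phi(\xi)(\Omega b)\big\rangle+c,
\end{multline}
where $c$ depends on $y,b,b',\xi,\xi'$, but not on $\Phi$.
\end{lem}

\begin{proof}
For $y\in\Pol$, apply $\Phi$ to \eqref{eq:wick}. This gives \eqref{eq:basic} with
\[
c=\phi(y)\langle\xi',\xi\rangle\langle\Omega b',\Omega b\rangle-\big\langle\Omega b',\big(r(S^*\xi)^*\ell(\xi')^*y\Omega\big)b\big\rangle .
\]
The right-hand side of \eqref{eq:basic} is a normal functional of $y\in M$. Hence each vector $\pi(\ell(\xi))V(\Omega b)$ generates a cyclic representation of $\Pol$ which extends normally to $M$. So does each vector in $V\F$. By \eqref{eq:span}, these cyclic subspaces span a dense subspace of $\mathcal H$. This proves the first statement, and \eqref{eq:basic} extends to all $y\in M$ by continuity.
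\end{proof}

\begin{lem}\label{lem:amenable}
A subalgebra $N\subset M$ with expectation is amenable if and only if there is a boundary map whose range commutes with $\rho(N)$.
\end{lem}

\begin{proof}
If $N$ is amenable, there is a conditional expectation from $B(\F)$ onto $\rho(N)'\supset M$. Its restriction to $\T$ is the required map.

Conversely, let $\Phi$ be such a map. By Arveson's commutant lifting theorem, there is a unital $*$-homomorphism $\theta:\rho(N)\to\pi(\T)'$ with $V^*\theta(a)V=a$. The algebra $\pi(\T)'$ is injective, because $\T$ is nuclear. Moreover $V^*\pi(\T)'V\subset\Pol'=\rho(M)$. Composing with the expectation onto $\rho(N)$, we factor the identity of $\rho(N)$ through an injective algebra by unital completely positive maps. So $N$ is injective.
\end{proof}

\section{Averages over Abelian Subgroups of the Core.}

\subsection{The action on boundary maps.}

Let $G=\U(M)\rtimes_\sigma\reals$, viewed as a discrete group. Its elements are pairs $g=(u,t)$, multiplied like the unitaries $u\lambda(t)$ of the continuous core:
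\[
(u,t)(v,s)=(u\sigma_t(v),t+s).
\]
For $y\in M$ and $\zeta\in\F$ put
\[
g\cdot y=u\sigma_t(y)u^*,\qquad R_g\zeta=(\Delta^{it}\zeta)u^*,\qquad C_g=uR_g .
\]
Then $R$ and $C$ are unitary representations of $G$, $C_g$ commutes with $J$, and
\[
R_g(x\zeta y)=\sigma_t(x)(R_g\zeta)(g\cdot y),\qquad C_g(x\zeta y)=(g\cdot x)(C_g\zeta)(g\cdot y).
\]
The group $G$ acts on boundary maps by $(g\Phi)(f)=R_g\Phi(\sigma_{-t}(f))R_g^*$. We abbreviate
\[
\ell_g(\xi)=(g\iota)(\ell(\xi))=R_g\,\ell(U_{-t}\xi)R_g^*=\rho(u)^*\ell(\xi)\rho(u).
\]

For the rest of this section, $\psi$ is a state on $M$ and $B\subset M^\psi$ is a diffuse abelian subalgebra. Let $\eta\in\F$ be the vector of the positive cone representing $\psi$, and let $w_t=[D\psi:D\phi]_t$. Then
\[
\G=\G(B,\psi)=\{(dw_t,t):d\in\U(B),\ t\in\reals\}
\]
is an abelian subgroup of $G$, isomorphic to $\U(B)\times\reals$. We have
\begin{equation}\label{eq:relmod}
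C_{(w_t,t)}=\Delta_\psi^{it},\qquad R_{(w_t,t)}=\Delta_{\phi,\psi}^{it},\qquad \Delta_{\phi,\psi}^{1/2}(y\eta)=\Omega y\quad(y\in M),
\end{equation}
where $\Delta_{\phi,\psi}$ is the relative modular operator. The space of vectors fixed by all $C_g$, $g\in\G$, is the closure of $(B'\cap M^\psi)\eta$. We denote by $\Pi$ the projection onto this space.

Given a subgroup $\A\subset\G$ and an invariant mean $m$ on $\A$, we set
\[
\Phi_m=\int_\A g\iota\;dm(g),\qquad T_m(\xi)=\int_\A\ell_g(\xi)\,dm(g),
\]
the averages being taken in the weak sense. Then $\Phi_m$ is an $\A$-invariant boundary map. We call $m$ \emph{symmetric} if it is invariant and is also preserved by $g\mapsto g^{-1}$. Every abelian group has such a mean.

\subsection{Asymptotic commutation.}

Let $p\in B$ be a projection, so that $\F p$ is invariant under $R(\G)$. We say that $\A$ is \emph{weakly mixing on $p$} if the operators $R_g$, $g\in\A$, have no common eigenvector in $\F p$. In that case, for any invariant mean $m$ on $\A$,
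\begin{equation}\label{eq:wm}
\int_\A|\langle R_g^*\zeta,\chi\rangle|\,dm(g)=0,\qquad\zeta\in\F p,\ \chi\in\F .
\end{equation}
Indeed, the average of the rank one operators $\langle R_g^*\zeta,\cdot\,\rangle R_g^*\zeta$ is a positive Hilbert--Schmidt operator on $\F p$ commuting with $R(\A)$. If it were non-zero, one of its finite-dimensional eigenspaces would contain a common eigenvector.

Note that if $D\subset B$ is a subalgebra, $Dp$ is diffuse and $\A\supset\U(D)$, then $\A$ is weakly mixing on $p$. In particular, $\G$ is weakly mixing on $1$.

\begin{lem}\label{lem:commute}
Let $\A\subset\G$ be weakly mixing on $p$, and let $m$ be an invariant mean on $\A$. Let $\zeta\in\F p$, $\chi\in\F$, $b\in M$ and $\xi\in H$. Then:\\
(a) for every $y\in M$,
\[
\int_\A\big|\big\langle\zeta,[\ell_g(\xi),\rho(g\cdot y)]\,bC_g\chi\big\rangle\big|\,dm(g)=0;
\]
(b) for every $k\in\G$,
\[
\int_\A\big|\big\langle\zeta,(\ell_{gk}(\xi)-\ell_g(\xi))\,bC_g\chi\big\rangle\big|\,dm(g)=0;
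\]
(c) if $y\in M$ and $g\cdot y\in\mathbb Ty$ for all $g\in\A$, then $\rho(p)[T_m(\xi),\rho(y)]=0$.
\end{lem}

\begin{proof}
(a) For $g=(u,t)$ we have $R_g^*bC_g\chi=\sigma_{-t}(bu)\chi$. So the integrand is
\begin{equation}\label{eq:integrand}
\big|\big\langle R_g^*\zeta,[\ell(U_{-t}\xi),\rho(y)]\,\sigma_{-t}(bu)\chi\big\rangle\big| .
\end{equation}
Suppose first that $y\in\Pol$, so that $\rho(y)$ is a polynomial in right creation and annihilation operators. Now $\ell(\xi')$ commutes with $r(\kappa)$, and $[\ell(\xi'),r(\kappa)^*]$ is a multiple of the projection onto $\Omega$. Hence the commutator in \eqref{eq:integrand} has its range in a finite-dimensional space independent of $t$, and \eqref{eq:wm} applies.

For general $y$, choose a bounded sequence $y_n\in\Pol$ converging $*$-strongly to $y$. Replacing $y$ by $y_n$ changes \eqref{eq:integrand} by at most
\[
\|\xi\|\,\|b\|\big(\|\zeta\|\,\|\chi(y-y_n)\|+\|(R_g^*\zeta)(y-y_n)^*\|\,\|\chi\|\big).
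\]
The first term tends to zero. For the second, note that $C_g\eta=\eta$, so that $R_g^*(a\eta)=\sigma_{-t}(au)\eta$ for $a\in M$. Therefore
\[
\|(R_g^*\zeta)(y-y_n)^*\|\le\|\zeta-a\eta\|\,\|y-y_n\|+\|a\|\,\|\eta(y-y_n)^*\| .
\]
Since $M\eta$ is dense, the left-hand side tends to zero uniformly in $g$. This proves (a).

(b) Write $k=(v,s)$. The first coordinate of $gk$ is $(g\cdot v)u$, so
\[
\ell_{gk}(\xi)-\ell_g(\xi)=[\rho(g\cdot v^*),\ell_g(\xi)]\,\rho(g\cdot v).
\]
Since $\rho(g\cdot v)bC_g\chi=bC_g(\chi v)$, the claim follows from (a).

(c) Take $\chi=\eta$ in (a). Because of the absolute value, we may replace $g\cdot y$ by $y$. We get $\langle\zeta,[T_m(\xi),\rho(y)]b\eta\rangle=0$ for all $\zeta\in\F p$ and $b\in M$.
\end{proof}

\subsection{Independence of the mean.}

The map $\Phi_m$ is not an average over a unitary representation, so there is no general reason for it to be independent of $m$. The next theorem obtains this independence by comparing $\Phi_m$, through \eqref{eq:basic}, with an average that does come from a unitary representation.

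\begin{thm}\label{thm:midpoint}
The boundary map $\Phi_m$ is the same for all symmetric means $m$ on $\G$.
\end{thm}

\begin{proof}
Fix $x,b\in M$ and $\xi\in H_0$. For a $\G$-invariant boundary map $\Phi$, put
\[
a_\Phi=\Pi\,x\,T_\Phi(\xi)(\Omega b),
\]
and write $a_m=a_{\Phi_m}$. We will show that for every such $\Phi$ and every symmetric mean $m$ on $\G$,
\begin{equation}\label{eq:sphere}
2\operatorname{Re}\langle a_\Phi,a_m\rangle=q(\Phi)-c(m),
\end{equation}
where $q(\Phi)$ does not depend on $m$, and $c(m)$ does not depend on $\Phi$.

\emph{Step 1.} Let $(\pi,\mathcal H,V)$ be the dilation of $\Phi$. By invariance, the formula
\[
\widetilde R_g\,\pi(f)V\chi=\pi(\sigma_t(f))VR_g\chi,\qquad g=(u,t)\in\G,
\]
defines a unitary representation of $\G$. It implements $\sigma_t$ on $\pi(\Pol)$, hence on $\pi(M)$. So $\widetilde C_g=\pi(u)\widetilde R_g$ is a unitary representation as well. Put $h=\pi(x)\pi(\ell(\xi))V(\Omega b)$ and
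\[
q(\Phi)=\int_\G\langle h,\widetilde C_gh\rangle\,dm(g).
\]
This is the squared norm of the projection of $h$ onto the $\widetilde C$-invariant vectors. It does not depend on $m$.

Write
\[
\zeta=T_\Phi(\xi)(\Omega b),\qquad y_g=x^*u\sigma_t(x),\qquad b_g=\sigma_t(b)u^* .
\]
Then $R_g(\Omega b)=\Omega b_g$ and $T_\Phi(U_t\xi)(\Omega b_g)=R_g\zeta$. By \eqref{eq:basic},
\begin{align*}
\langle h,\widetilde C_gh\rangle
&=\big\langle\pi(\ell(\xi))V(\Omega b),\ \pi(y_g)\pi(\ell(U_t\xi))V(\Omega b_g)\big\rangle\\
&=\big\langle\zeta,(\nabla_{U_t\xi}\,y_g)b_g\big\rangle+\big\langle(\nabla_\xi y_g^*)b,R_g\zeta\big\rangle+c_g,
\end{align*}
where $c_g$ is bounded in $g$ and independent of $\Phi$. Set
\[
I(g)=\big\langle R_g\zeta,(\nabla_\xi y_g^*)b\big\rangle .
\]
The second term above is $\overline{I(g)}$. Since $y_{g^{-1}}^*=\sigma_{-t}(y_g)$, we have
\[
R_g\big((\nabla_\xi y_{g^{-1}}^*)b\big)=(\nabla_{U_t\xi}\,y_g)b_g,
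\]
so the first term is $I(g^{-1})$. As $m$ is symmetric, we obtain
\[
q(\Phi)=2\operatorname{Re}\int_\G I(g)\,dm(g)+c(m),\qquad c(m)=\int_\G c_g\,dm(g).
\]
To get \eqref{eq:sphere}, it remains to prove that $\int I\,dm=\langle a_\Phi,a_m\rangle$.

\emph{Step 2.} Put $\kappa=JS^*\xi=\Delta^{-1/2}\xi$. We have
\[
J\big((\nabla_\xi y_g^*)b\big)=b^*\ell(\kappa)^*\big(\Omega x^*(g\cdot x)u\big),\qquad JR_g\zeta=(C_gJ\zeta)u .
\]
Since $J$ is anti-unitary, it follows that
\[
I(g)=\big\langle\Omega x^*,\ \rho(g\cdot x^*)\,\ell_g(\kappa)\,bC_gJ\zeta\big\rangle .
\]
By Lemma \ref{lem:commute}(a), we may move $\rho(g\cdot x^*)$ past $\ell_g(\kappa)$ without changing the average. Also $\rho(g\cdot x^*)C_gJ\zeta=C_gJx\zeta$. Therefore $\int I\,dm=L(Jx\zeta)$, where $L$ is the bounded functional
\[
L(\chi)=\int_\G\big\langle\Omega x^*,\ell_g(\kappa)\,bC_g\chi\big\rangle\,dm(g),\qquad\chi\in\F .
\]
Substituting $gk$ for $g$ and using Lemma \ref{lem:commute}(b), we find that $L(\chi)=L(C_k\chi)$ for all $k\in\G$. Thus $L=L\circ\Pi$. Since $J$ commutes with $\Pi$,
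\begin{equation}\label{eq:step2}
\int_\G I\,dm=L(Ja_\Phi)=\big\langle\Omega x^*,T_m(\kappa)\,bJa_\Phi\big\rangle .
\end{equation}

\emph{Step 3.} By \eqref{eq:relmod} and the invariance of $\Phi_m$,
\[
\Delta_{\phi,\psi}^{it}T_m(\kappa)=T_m(\Delta^{it}\kappa)\Delta_{\phi,\psi}^{it}.
\]
The function $t\mapsto T_m(\Delta^{it}\kappa)$ is entire, because $\kappa\in H_0$. By analytic continuation,
\[
\Delta_{\phi,\psi}^{1/2}T_m(\kappa)\supset T_m(\xi)\Delta_{\phi,\psi}^{1/2}.
\]
Let $n\in B'\cap M^\psi$. Then $n\eta=\eta n$ and $Jn\eta=n^*\eta$. By Lemma \ref{lem:commute}(c), $T_m(\xi)$ commutes with $\rho(n^*)$. Using \eqref{eq:relmod} twice, we get
\begin{align*}
\big\langle\Omega x^*,T_m(\kappa)\,bJn\eta\big\rangle
&=\big\langle\Delta_{\phi,\psi}^{1/2}x^*\eta,\ T_m(\kappa)\,bn^*\eta\big\rangle\\
&=\big\langle x^*\eta,\ T_m(\xi)(\Omega bn^*)\big\rangle\\
&=\big\langle\eta n,\ x\,T_m(\xi)(\Omega b)\big\rangle=\langle n\eta,a_m\rangle .
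\end{align*}
The vector $a_\Phi$ is a limit of vectors $n\eta$. So \eqref{eq:step2} equals $\langle a_\Phi,a_m\rangle$, and \eqref{eq:sphere} is proved.

\emph{Step 4.} Let $m$ and $m'$ be symmetric means. By \eqref{eq:sphere}, the number $\operatorname{Re}\langle a_\Phi,a_m-a_{m'}\rangle$ does not depend on $\Phi$. Taking $\Phi=\Phi_m$ and $\Phi=\Phi_{m'}$ and subtracting, we get $\|a_m-a_{m'}\|^2=0$. Pairing with $\eta$ gives
\[
\big\langle x^*\eta,(T_m(\xi)-T_{m'}(\xi))(\Omega b)\big\rangle=0 .
\]
Since $x$, $b$ and $\xi$ were arbitrary, $\Phi_m=\Phi_{m'}$.
\end{proof}

\subsection{The amenable algebra attached to $D$.}

Denote the map of Theorem \ref{thm:midpoint} by $\Phi_\G$, and put $T_\G=T_{\Phi_\G}$. It can be computed from any weakly mixing subgroup.

\begin{lem}\label{lem:subgroup}
Let $\A\subset\G$ be weakly mixing on $p$, and let $m$ be a symmetric mean on $\A$. Then $\rho(p)T_m(\xi)=\rho(p)T_\G(\xi)$ for all $\xi\in H$.
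\end{lem}

\begin{proof}
Choose a symmetric mean $m_0$ on $\G$. Since $\G$ is abelian,
\[
f\mapsto\int_\G\Big(\int_\A f(gk)\,dm(g)\Big)dm_0(k)
\]
is again a symmetric mean on $\G$, so it may be used to compute $T_\G$. Let $\zeta\in\F p$ and $b\in M$, and take $f(g)=\langle\zeta,\ell_g(\xi)b\eta\rangle$. By Lemma \ref{lem:commute}(b) with $\chi=\eta$, the inner average equals $\langle\zeta,T_m(\xi)b\eta\rangle$ for every $k$.
\end{proof}

Now let $D\subset M$ be a diffuse abelian subalgebra with expectation. Then $D$ lies in the centralizer of some state. Apply the lemma with $\A=\U(D)$ and $p=1$. It shows that all symmetric means on $\U(D)$ give one and the same boundary map $\Phi_D$, and that
\begin{equation}\label{eq:same}
\Phi_D=\Phi_{\G(B,\psi)}\quad\text{for all $\psi$ and all abelian $B$ with }D\subset B\subset M^\psi .
\end{equation}
Define the von Neumann algebra
\[
\widehat D=\{y\in M:\rho(y)\text{ commutes with }\Phi_D(\T)\}.
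\]

\begin{prop}\label{prop:hull}
Let $D\subset B\subset M^\psi$, with $D$ diffuse and $B$ abelian.\\
(a) $\widehat D$ is amenable, is invariant under $\sigma^\psi$, and contains $D'\cap M$.\\
(b) Let $\A\subset\G(B,\psi)$ be weakly mixing on $p\in B$. If $y\in pMp$ and $g\cdot y\in\mathbb Ty$ for all $g\in\A$, then $y\in\widehat D$.
\end{prop}

\begin{proof}
(a) By \eqref{eq:same}, the unitaries $R_{(w_t,t)}$ normalize $\Phi_D(\T)$. They conjugate $\rho(y)$ to $\rho(\sigma^\psi_t(y))$, so $\widehat D$ is $\sigma^\psi$-invariant. Hence it is with expectation, and it is amenable by Lemma \ref{lem:amenable}. It contains $D'\cap M$ by Lemma \ref{lem:commute}(c) for $\A=\U(D)$.

(b) Let $m$ be a symmetric mean on $\A$. Since $\rho(y)=\rho(p)\rho(y)=\rho(y)\rho(p)$, Lemmas \ref{lem:subgroup} and \ref{lem:commute}(c) give
\[
\rho(p)T_\G(\xi)\rho(y)=\rho(p)T_m(\xi)\rho(y)=\rho(y)T_m(\xi)=\rho(y)T_\G(\xi).
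\]
By (a), $\rho(p)$ commutes with $T_\G(\xi)$. So the left-hand side is $T_\G(\xi)\rho(y)$.
\end{proof}

\section{The Discrete Part of a State.}

\subsection{Eigenvectors of the relative modular operator.}

Let $\psi$ be any state on $M$, and let $E\subset\F$ be the closed span of the eigenvectors of $\Delta_{\phi,\psi}$. The closed span of $ME$ has the form $\F z$ for a projection $z=z(\psi)\in M$. The following lemma describes this corner of $M$ (compare \cite{HSV}).

\begin{lem}\label{lem:z}
(a) The projection $z$ lies in the center of $M^\psi$, and commutes with every eigenoperator of $\sigma^\psi$. The operator $\Delta_{\phi,\psi}$ has no eigenvector in $\F(1-z)$.\\
(b) There are at most countably many partial isometries $v_j\in M$ and numbers $\mu_j>0$ such that
\[
z=\sum_jv_j^*v_j,\qquad\sigma_t(v_j)w_t^*=\mu_j^{it}v_j\quad(t\in\reals).
\]
\end{lem}

\begin{proof}
(a) Recall that
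\[
\Delta_{\phi,\psi}^{it}(x\zeta y)=\sigma_t(x)(\Delta_{\phi,\psi}^{it}\zeta)\sigma_t^\psi(y).
\]
Hence $\F z$ is invariant under $\Delta_{\phi,\psi}^{it}$, which means that $z\in M^\psi$. If $y$ is an eigenoperator of $\sigma^\psi$, then $Ey\subset E$ and $Ey^*\subset E$, so $y$ commutes with $z$. The last statement holds because $E\subset\F z$.

(b) Let $\zeta$ be an eigenvector with eigenvalue $\mu$. Write $\zeta=v|\zeta|$ for its polar decomposition, with $|\zeta|$ in the positive cone. We have
\[
\mu^{it}\zeta=\Delta_{\phi,\psi}^{it}\zeta=\sigma_t(v)w_t^*\,\Delta_\psi^{it}|\zeta| .
\]
By uniqueness of the polar decomposition, $\sigma_t(v)w_t^*=\mu^{it}v$. In particular $v^*v\in M^\psi$. Also $v^*v\le z$, since $v^*v$ is the right support of $\zeta$.

Take a maximal family $(v_j)$ of such partial isometries with orthogonal initial projections, and put $e=z-\sum v_j^*v_j\in M^\psi$. If $e\ne0$, then $\zeta e\ne0$ for some eigenvector $\zeta$. But $\zeta e$ is again an eigenvector, which contradicts maximality.
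\end{proof}

Write $H=H_p\oplus H_c$ for the decomposition into the pure point and continuous parts of $\Delta$. Let $\Pol_p$ be the unital $*$-algebra generated by the $W(\xi)$ with $\xi\in H$ an eigenvector, and let $M_p=\Pol_p''$. The eigenvectors of $\Delta$ in $\F$ span the Fock space of $H_p$, which is the closure of $\Omega M_p$.

Boutonnet and Houdayer \cite{BH1} proved that amenable $\sigma^\phi$-invariant subalgebras of $M$ lie in $M_p$. We need an amplified form of their theorem, which we derive using boundary maps.

\begin{lem}\label{lem:ap}
Let $N\subset zMz$ be an amenable $\sigma^\psi$-invariant subalgebra with unit $z$. Then $v_jNv_k^*\subset M_p$ for all $j,k$.
\end{lem}

\begin{proof}
Lemma \ref{lem:amenable}, applied to $N\oplus\mathbb C(1-z)$, gives a boundary map $\Phi$ whose range commutes with $\rho(N)$. The translates of $\Phi$ by the elements $(w_t,t)$ have the same property. After averaging, we may assume that $\Phi$ is invariant under these elements.

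Let $\zeta$ be an eigenvector of $\Delta_{\phi,\psi}$. Then the functional $\langle\zeta,\Phi(\cdot)\zeta\rangle$ on $\T$ is $\sigma_t$-invariant. For $\xi\in H_c$, Wiener's theorem shows that the Ces\`aro averages of the rank one operators $\langle U_t\xi,\cdot\,\rangle U_t\xi$ tend to zero in Hilbert--Schmidt norm. So the averages of $\sigma_t(\ell(\xi)\ell(\xi)^*)$ tend to zero in norm. It follows that the positive operator $\Phi(\ell(\xi)\ell(\xi)^*)$ vanishes on $\zeta$, and hence on $E$. As this operator commutes with $\rho(N)$, we get
\begin{equation}\label{eq:kill}
\pi(\ell(\xi))^*V(\zeta y)=0,\qquad\xi\in H_c,\ \zeta\in E,\ y\in N .
\end{equation}

Let $\mathcal K\subset\mathcal H$ be the closed span of the vectors
\[
\pi\big(a_1\ell(\xi_1)\cdots a_n\ell(\xi_n)\big)V\zeta,\qquad n\ge1,\ a_i\in\Pol_p,\ \xi_i\in H_c,\ \zeta\in E .
\]
Since $\Pol_pE\subset E$, \eqref{eq:kill} shows that $V(\zeta y)\perp\mathcal K$ for all $\zeta\in E$ and $y\in N$. In particular $VE\perp\mathcal K$.

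By \eqref{eq:wick}, $\ell(\xi')^*a\,\ell(\xi)=\phi(a)\langle\xi',\xi\rangle$ for $a\in\Pol_p$ and $\xi,\xi'\in H_c$. Together with \eqref{eq:kill}, this shows that $VE\oplus\mathcal K$ is invariant under $\pi(\ell(\xi))^*$ for $\xi\in H_c$. It is clearly invariant under $\pi(\ell(\xi))$ and $\pi(\Pol_p)$. So it is invariant under $\pi(M)$, and contains $V(\F z)$. It therefore contains the vectors $V(\zeta y)$, which are orthogonal to $\mathcal K$. We conclude that $EN\subset E$.

Now $\Omega v_j\in E$, and right multiplication by $v_k^*$ maps eigenspaces of $\Delta_{\phi,\psi}$ into eigenspaces of $\Delta$. Hence, for $y\in N$, the vector $\Omega v_jyv_k^*$ lies in the closure of $\Omega M_p$. Since $M_p$ is the range of a $\phi$-preserving expectation, $v_jyv_k^*\in M_p$.
\end{proof}

\subsection{Passing to the discrete core.}

We use two known results.

(I) \emph{If $N_1,N_2\subset L(\mathbb F_\infty)$ are amenable and $N_1\cap N_2$ is diffuse, then $N_1\vee N_2$ is amenable.} This is the tracial Peterson--Thom theorem \cite{Hayes}, \cite{BeC}, \cite{BoC} (see also \cite{HJK}), combined with the inclusion $L(\mathbb F_\infty)\subset L(\mathbb F_2)$.

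(II) \emph{Let $(M_1,\phi_1)$ be the free Araki--Woods factor of an almost periodic representation whose eigenvalues generate a non-trivial group $\Lambda\subset\reals_+^*$. Let $K$ be the compact dual of the discrete group $\Lambda$. Then the modular group extends to an action of $K$, and $M_1\rtimes K\cong L(\mathbb F_\infty)\vt B(\ell^2)$} \cite{Sh}, \cite{Dy}. Every non-zero finite corner of this algebra is isomorphic to $L(\mathbb F_\infty)$ \cite{Ra}.

\begin{prop}\label{prop:discrete}
Let $z=z(\psi)\ne0$. Let $N_1,N_2\subset zMz$ be amenable $\sigma^\psi$-invariant subalgebras, both containing a diffuse abelian algebra $D_0\subset M^\psi z$ with unit $z$. Then $N_1\vee N_2$ is amenable.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the type I factor whose matrix units are indexed like the $v_j$, and let $q=\operatorname{diag}(v_jv_j^*)\in M_p\vt\mathcal B$. The map $y\mapsto(v_jyv_k^*)_{j,k}$ is an isomorphism of $zMz$ onto $q(M\vt\mathcal B)q$, and we use it to identify these algebras. We have
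\[
\sigma_t(v_jyv_k^*)=\mu_j^{it}\mu_k^{-it}\,v_j\sigma_t^\psi(y)v_k^* .
\]
So $\sigma^\psi$ becomes the modular group of the weight $\phi\otimes\omega$, where $\omega$ has density $\operatorname{diag}(\mu_j^{-1})$, and $q$ is in the centralizer of this weight. On the factor $zMz$, the weights $\psi$ and $\phi\otimes\omega$ have the same modular group, so they are proportional. In particular $(\phi\otimes\omega)(q)<\infty$. By Lemma \ref{lem:ap}, $N=N_1\vee N_2$ lies in $q(M_p\vt\mathcal B)q$.

Enlarge $H_p$ to obtain $(M_1,\phi_1)\supset(M_p,\phi)$ as in (II), with all $\mu_j\in\Lambda$. The modular group of $\phi_1\otimes\omega$ extends to an action of $K$ on $M_2=M_1\vt\mathcal B$, which is inner on $\mathcal B$. Hence
\[
M_2\rtimes K\cong(M_1\rtimes K)\vt\mathcal B\cong L(\mathbb F_\infty)\vt B(\ell^2).
\]
Since $\reals$ has dense image in $K$, this action leaves $N_1$ and $N_2$ invariant and fixes $D_0$ pointwise. We view $N_i\rtimes K$ and $N\rtimes K$ as subalgebras of $q(M_2\rtimes K)q$.

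Let $p_\mu$, $\mu\in\Lambda$, be the minimal projections of $L(K)$. The corner of $M_2\rtimes K$ given by $qp_1$ is isomorphic to $qM_2^Kq$, on which $\phi_1\otimes\omega$ is a faithful finite trace. So $qp_1$ is a finite projection. The dual action then shows that every $qp_\mu$ is finite.

Choose finite sets $\Lambda_n$ increasing to $\Lambda$, and put $e_n=\sum_{\mu\in\Lambda_n}qp_\mu$. The two algebras $e_n(N_i\rtimes K)e_n$ are amenable, lie in a copy of $L(\mathbb F_\infty)$, and contain the diffuse algebra $D_0e_n$. By (I), they generate an amenable algebra $A_n$. The algebras $A_n\oplus\mathbb C(q-e_n)$ increase and generate $N\rtimes K$, which is therefore amenable. So is $N$, being the fixed point algebra of the dual action.
\end{proof}

\section{The Peterson--Thom Property.}

\subsection{Subalgebras with almost periodic states.}

We now combine the two previous sections.

\begin{thm}\label{thm:ap}
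Let $M$ be a free Araki--Woods factor, and let $D\subset M$ be a diffuse abelian subalgebra with expectation. Consider the amenable subalgebras $Q\supset D$ with expectation which satisfy:
\begin{itemize}
\item[$(*)$] for each minimal central projection $p$ of $Q$, there is an almost periodic state on $Qp$ whose centralizer contains $Dp$.
\end{itemize}
Then these algebras, together with $\widehat D$, generate an amenable subalgebra of $M$ with expectation.
\end{thm}

\begin{proof}
If two states both have $D$ in their centralizers, their Connes cocycle takes values in $D'\cap M\subset\widehat D$. So an algebra containing $\widehat D$ is invariant under the modular group of one such state if and only if it is invariant under all of them. Call an algebra \emph{admissible} if it contains $\widehat D$, has this invariance property, and is amenable.

Admissible algebras are with expectation, and their class is closed under increasing unions. The algebra $\widehat D$ is admissible by Proposition \ref{prop:hull}(a). It is therefore enough to show that if $N$ is admissible and $Q$ is as in the statement, then $N\vee Q$ is admissible.

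Let $p_1,p_2,\dots$ be the minimal projections of the center $Z$ of $Q$, and put $e=1-\sum p_j$. Then $Ze$ is diffuse or zero. Since $D\subset Q$ is with expectation, there is a state on $Q$ with $D$ in its centralizer. Restrict it to $Qe$, and form a combination, with positive weights, of this restriction and the states given by $(*)$. Composing with the expectation onto $Q$, we get a state $\psi$ on $M$ with the following properties: $D\vee Z\subset M^\psi$, the algebra $Q$ is $\sigma^\psi$-invariant, and $Q(1-e)$ is spanned by eigenoperators of $\sigma^\psi$.

Let $z=z(\psi)$. By Lemma \ref{lem:z}(a), $z$ commutes with $Q(1-e)$, and $B=D\vee Z\vee\{z\}''$ is an abelian subalgebra of $M^\psi$. Note that $B\subset D'\cap M\subset N$. We apply Proposition \ref{prop:hull}(b) twice.

First, the group $\U(Z)$ is weakly mixing on $e$ and fixes $Qe$ pointwise. Hence
\[
Qe\subset\widehat D .
\]
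Second, the group $\{(w_t,t)\}$ is weakly mixing on $1-z$, by Lemma \ref{lem:z}(a). If $y\in Q(1-e)$ is an eigenoperator of $\sigma^\psi$, then so is $y(1-z)\in(1-z)M(1-z)$, unless it vanishes. Hence
\[
Q(1-e)(1-z)\subset\widehat D .
\]
If $z=0$, then $Q\subset N$ and we are done. Otherwise, we have $N\vee Q=N\vee Q_0$, where
\[
Q_0=Q(1-e)z\oplus Dez\subset zMz .
\]
The algebras $Q_0$ and $zNz$ are amenable and $\sigma^\psi$-invariant, and both contain $Dz$. By Proposition \ref{prop:discrete}, $Q_0\vee zNz$ is amenable.

Since $z\in N$ and $Q_0\subset zMz$, we have $z(N\vee Q_0)z=Q_0\vee zNz$. Let $c$ be the central support of $z$ in $N\vee Q_0$. Then $(N\vee Q_0)c$ is amenable. The other summand is $(N\vee Q_0)(1-c)=N(1-c)$, which is amenable because it is a normal homomorphic image of $N$. Thus $N\vee Q$ is amenable. It is $\sigma^\psi$-invariant and contains $\widehat D$, so it is admissible.
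\end{proof}

Note that if the representation $U$ is weakly mixing, then $z=0$ in this proof. Indeed, in that case $M^\phi=\mathbb C$. Conjugation by $v_j$ would then show that $v_j^*v_j$ is a minimal projection of $M^\psi$, which is impossible in a finite algebra containing $D$. So in the weakly mixing case all the algebras $Q$ lie in $\widehat D$, and no random matrix result is used.

\subsection{Subalgebras without a summand of type III$_1$.}

Condition $(*)$ is automatic outside type III$_1$. This is a consequence of the classical structure theory.

\begin{lem}\label{lem:types}
Let $Q$ be a factor which is not of type III$_1$, and let $\chi$ be a state on $Q$. Then there is an almost periodic state $\chi'$ on $Q$ with $Q^\chi\subset Q^{\chi'}$.
\end{lem}

\begin{proof}
Suppose first that $Q$ is semifinite or of type III$_\lambda$, $0<\lambda<1$. Then $\sigma^\chi_s=\Ad v$ for some $s\ne0$ and some $v\in\U(Q)$. The unitary $v$ preserves $\chi$ and commutes with $Q^\chi$, so it lies in the center of $Q^\chi$. Write $v=\exp(isk)$ with $k$ bounded and self-adjoint in this center. The state proportional to $\chi(\exp(-k)\,\cdot)$ has a periodic modular group, which fixes $Q^\chi$.

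Suppose now that $Q$ is of type III$_0$. We use the description of weights in a discrete decomposition (\cite[\S II.4]{CT}, \cite[\S XII.4]{Ta}). It allows us to assume that
\[
Q=e(N\rtimes_\theta\mathbb Z)e,\qquad\chi=\tau(hE_N(\cdot)),\qquad Q^\chi\subset eNe .
\]
Here $(N,\tau)$ is semifinite with diffuse center, $\theta$ is ergodic on the center, and $h\in N$ is positive with support $e$. In particular $Q^\chi$ commutes with $h$.

By the Rokhlin lemma, every real cocycle of an aperiodic transformation is cohomologous to one with rational values. So there is a positive non-singular $k$, affiliated with the center of $N$, such that the Radon--Nikodym derivative of $\tau(k\,\cdot)\circ\theta$ with respect to $\tau(k\,\cdot)$ takes countably many values (compare \cite{Co}). The modular group $\alpha$ of $\tau(kE_N(\cdot))$ fixes $N$, and its eigenoperators span $N\rtimes_\theta\mathbb Z$.

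Put $a=2^{\lfloor\log_2(hk^{-1})\rfloor}$, an operator affiliated with $eNe$. Then $h/2\le ka\le h$, so $\tau(kaE_N(\cdot))$ is a multiple of a state $\chi'$ on $Q$. Its modular group is $\Ad a^{it}\circ\alpha_t$. Since $a$ has pure point spectrum and is fixed by $\alpha$, the state $\chi'$ is almost periodic. Finally $Q^\chi$ commutes with $h$ and $k$, so $Q^\chi\subset Q^{\chi'}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be any free Araki--Woods factor, and let $D\subset M$ be a diffuse subalgebra with expectation. Then there is an amenable subalgebra $P\subset M$ with expectation, which contains every amenable subalgebra $Q\supset D$ with expectation having no type III$_1$ factor as a direct summand.
\end{thm}

\begin{proof}
Every diffuse von Neumann algebra has a state with diffuse centralizer \cite[Lemma 2.1]{HU}. So $D$ contains a diffuse abelian subalgebra with expectation, and we may assume that $D$ is abelian.

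Let $Q$ be as in the statement, and let $p$ be a minimal central projection of $Q$. There is a state on $Q$ with $D$ in its centralizer. Its normalized restriction to $Qp$ has $Dp$ in its centralizer. By Lemma \ref{lem:types}, $Q$ satisfies $(*)$, and Theorem \ref{thm:ap} applies.
\end{proof}

\begin{cor}
Let $Q_1,Q_2$ be amenable subalgebras with expectation of a free Araki--Woods factor $M$, neither having a type III$_1$ factor as a direct summand. Assume that $Q_1\cap Q_2$ contains a diffuse subalgebra with expectation in $M$. Then:\\
(1) $Q_1$ and $Q_2$ do not generate $M$;\\
(2) if $Q_1\vee Q_2$ is with expectation, then it is amenable;\\
(3) if $Q_1$ is maximal among amenable subalgebras with expectation, then $Q_2\subset Q_1$.
\end{cor}

\begin{proof}
Both algebras lie in the algebra $P$ of Theorem \ref{thm:main}, which is amenable and with expectation, while $M$ is not amenable.
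\end{proof}

If $Q_1$ is finite, all of its subalgebras are with expectation. The hypothesis on the intersection then says just that $Q_1\cap Q_2$ is diffuse.

\subsection{The remaining case.}

The only direct summand excluded from Theorem \ref{thm:main} is the amenable factor of type III$_1$. Its type enters the proof at one point: we need a state with $D$ in its centralizer for which the summand is spanned by eigenoperators. We do not know whether Theorem \ref{thm:ap} holds with condition $(*)$ removed.

\end{document}
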